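\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\act}{\curvearrowright}
\newcommand{\lact}{\curvearrowleft}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Sc}{\mathcal S}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of high transitivity for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fima, Le Maître, Moon and Stalder proved that a countable group has a highly transitive and highly faithful action as soon as it has a minimal action of general type on a tree which is topologically free on the boundary. We give a short self-contained proof, by playing ping-pong on the vertices of the tree.
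\end{abstract}

\tableofcontents

\section{Introduction}

An action of a group on an infinite set is \textbf{highly transitive} if, for every $k\geq 1$, it is transitive on $k$-tuples of distinct points. A group is called highly transitive if it has a faithful action of this kind. One can ask for more than faithfulness: an action is \textbf{highly faithful} if, given finitely many non-trivial group elements, there are infinitely many points which are moved by all of them.

\subsection{Highly transitive groups acting on trees}

Non-abelian free groups of countable rank are highly transitive \cite{McD}. So are all countable acylindrically hyperbolic groups with trivial finite radical \cite{HO}, and many fundamental groups of graphs of groups \cite{FMS}. The subject of this note is the following theorem, whose terminology is recalled in Section~\ref{sec: trees}.

\begin{thmi}[{Fima, Le Maître, Moon and Stalder \cite[Theorem A]{FLMS}}]\label{thm: main}
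Suppose that a countable group $\Gamma$ acts on a tree $\Tc$, that this action is minimal and of general type, and that the induced action on $\partial\Tc$ is topologically free. Then $\Gamma$ has an action which is both highly transitive and highly faithful.
\end{thmi}

The tree need not be locally finite, inversions are allowed, and there is no further assumption on stabilizers. The theorem applies for instance to the Baumslag-Solitar group $\mathrm{BS}(2,3)$. It is also sharp: by work of Le Boudec and Matte Bon \cite{LBMB22}, a group with a faithful minimal action of general type on a tree which is not topologically free on the boundary is never highly transitive.

\subsection{Comparison with former proofs}

The original proof occupies Sections 3 to 7 of \cite{FLMS}. It reduces the theorem to HNN extensions and amalgams by Bass-Serre theory. For each of these two classes, it develops pre-actions, their Bass-Serre graphs and their free globalizations, and relates paths in these graphs to normal forms. It ends with a Baire category argument, which can be replaced by an induction \cite[Remark 4.5]{FLMS}. Pre-actions are also the framework of the later study of Baumslag-Solitar groups in \cite{GLS}; for free products, see also \cite{LM}. More recently, Rybak \cite{Ryb} extended to actions on hyperbolic spaces a consequence of Theorem~\ref{thm: main}, namely that $\Gamma$ is mixed identity free. We know of no other proof of the theorem itself in full generality.

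The proof below deals with the given action directly. It needs no splitting of $\Gamma$, hence no normal forms, no pre-actions and no division into cases, and it relies on no outside result beyond the elementary geometry of trees. We do not reprove the genericity statements which \cite{FLMS} obtains along the way.

The closest earlier argument is the one by which Gelander, Glasner and So\u{\i}fer \cite[Section 5]{GGS} prove high transitivity for the countable, unbounded, center-free and non-virtually solvable subgroups of $\mathrm{SL}_2$ over a local field. We follow their plan. They build the point stabilizer as an infinitely generated Schottky group, keeping spare room for later generators, and they use that at each finite stage the translates of a fundamental domain are dense in the limit set of the ambient group. Building the stabilizer by induction goes back to Hickin \cite{Hic}, Chaynikov \cite{Cha} and Hull and Osin \cite{HO}. Finally, topological freeness serves here, as in \cite[Propositions 4.1 and 6.1]{FLMS}, to make finitely many half-trees disjoint.

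\subsection{About the proof}

An element $\gamma$ permutes distinct cosets $\Lambda x_1,\dots,\Lambda x_k$ according to a permutation $\sigma$ exactly when the elements $x_i\gamma x_{\sigma(i)}\inv$ belong to $\Lambda$. So we construct $\Lambda$ by adding such elements, finitely many at a time, choosing $\gamma$ so that they play ping-pong with the earlier ones.

Our contribution is to observe that this becomes elementary, and works under the hypotheses of Theorem~\ref{thm: main} alone, when the game is played on the \emph{vertices} of $\Tc$. If each generator maps the complement of a half-tree exactly onto another half-tree, then the fundamental domain is a subtree whose translates tile $\Tc$. The required density property then follows at once from the connectedness of the tiles (Lemma~\ref{lem: inside a tile}). High faithfulness is obtained by keeping larger and larger finite sets of vertices inside the fundamental domain.

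\subsection{Organization of the paper}

Section~\ref{sec: prelim} recalls standard facts, with proofs. Section~\ref{sec: schottky} describes the tiling, and Section~\ref{sec: HT} uses it to prove Theorem~\ref{thm: main}.

\section{Preliminaries}\label{sec: prelim}

Groups act on trees on the left, and on other sets on the right. We write $K\Subset Y$ when $K$ is a finite subset of $Y$.

\subsection{Group actions}

We will check the conclusion of Theorem~\ref{thm: main} in the following form.

\begin{lemma}\label{lem: criterion}
Let $X\lact\Gamma$ be an action of an infinite group such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it: perm} every permutation of a finite subset of $X$ is induced by an element of $\Gamma$;
\item\label{it: inj} for every $E\Subset\Gamma$, there is $p\in X$ such that the points $pe$, for $e\in E$, are pairwise distinct.
\end{enumerate}
Then $X$ is infinite, and the action is highly transitive and highly faithful.
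\end{lemma}

\begin{proof}
The set $X$ is infinite by \ref{it: inj}. A bijection between two finite subsets of $X$ extends to a permutation of their union, so \ref{it: perm} gives high transitivity. Given $F\Subset\Gamma\setminus\{1\}$ and an arbitrarily large $E\Subset\Gamma$, apply \ref{it: inj} to $E\cup EF$. The $|E|$ distinct points $pe$, for $e\in E$, are then moved by every element of $F$.
\end{proof}

\subsection{Trees and half-trees}\label{sec: trees}

We identify a tree $\Tc$ and its subtrees with their vertex sets. Deleting an edge splits $\Tc$ into two subtrees $A$ and $A^c$, called \textbf{half-trees}. The \textbf{root} of $A$ is the endpoint of the deleted edge which lies in $A$. Every path from $A$ to $A^c$ visits the roots of both.

The \textbf{boundary} $\partial\Tc$ is the set of \textbf{ends}, that is, of geodesic rays up to sharing a tail. We denote by $\partial A$ the set of ends represented by a ray in the half-tree $A$. These sets form a basis for the topology of $\partial\Tc$. We will use the following observation:
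\begin{itemize}
\item[$(*)$] if a ray $(v_n)$ represents an end in $\partial A$, then for all large $n$, the half-tree which contains $v_n$ but not $v_{n-1}$ is included in $A$.
\end{itemize}

An automorphism $h$ is \textbf{hyperbolic} if there are a bi-infinite geodesic $(v_n)_{n\in\Z}$, its \textbf{axis}, and $\ell\geq 1$ such that $hv_n=v_{n+\ell}$ for all $n$. It then fixes exactly two ends $h^+$ and $h^-$, represented by $(v_n)_{n\geq0}$ and $(v_{-n})_{n\geq 0}$. An action $\Gamma\act\Tc$ is \textbf{minimal} if $\Tc$ is the only non-empty invariant subtree, and \textbf{of general type} if $\Gamma$ contains two hyperbolic elements without a common fixed end. The action on $\partial\Tc$ is \textbf{topologically free} if no non-trivial element of $\Gamma$ is the identity on a non-empty open set.

\textbf{From now on, we fix an action $\Gamma\act\Tc$ as in Theorem~\ref{thm: main}.} The group $\Gamma$ is infinite, since it contains hyperbolic elements. Apart from this, the hypotheses on the action are used only through the next lemma, which is well known (compare \cite{dlHP} and \cite[Proposition 4.26]{LBMB18}).

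\begin{lemma}\label{lem: half-trees}
Let $A$ be a half-tree.
\begin{enumerate}[label=(\arabic*)]
\item\label{it: compress} For every half-tree $B$, there is $\gamma\in\Gamma$ such that $\gamma A\subseteq B$.
\item\label{it: split} For every $m$, there are $m$ pairwise disjoint half-trees in $A$. In particular, for every $K\Subset\Tc$, there is a half-tree in $A$ which is disjoint from $K$.
\item\label{it: separate} For every $g\in\Gamma\setminus\{1\}$, there is a half-tree $U\subseteq A$ such that $gU\cap U=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that the orbit of any end $\xi$ meets $\partial B$, for any half-tree $B$. As $\Gamma$ fixes no end, $\Gamma\xi$ has at least two points. The union of the bi-infinite geodesics joining two points of $\Gamma\xi$ is thus a non-empty invariant subtree, so it is $\Tc$. If $\Gamma\xi$ missed $\partial B$, all these geodesics would lie in $B^c$, which is absurd.

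\ref{it: compress} By the above, some conjugate $h$ of a hyperbolic element satisfies $h^-\in\partial(A^c)$, and some $g\in\Gamma$ satisfies $gh^+\in\partial B$. Let $(v_n)$ be the axis of $h$, and let $P_n$ be the half-tree which contains $v_n$ but not $v_{n-1}$. By $(*)$, for large $n$ we have $(P_{-n})^c\subseteq A^c$ and $P_n\subseteq g\inv B$. Hence $gh^{2n}A\subseteq gh^{2n}P_{-n}\subseteq gP_n\subseteq B$.

\ref{it: split} The tree has at least four ends, hence a vertex of degree at least $3$. So some half-tree contains two disjoint half-trees. By \ref{it: compress} every half-tree does, and we iterate. For the second assertion, take $m=|K|+1$.

\ref{it: separate} The open set $\partial A$ is non-empty by the first paragraph, so it contains an end $\xi$ with $g\xi\neq\xi$. Choose a half-tree $C$ with $\xi\in\partial C$ and $g\xi\in\partial(C^c)$. By $(*)$, there is a half-tree $U\subseteq A\cap C\cap g\inv(C^c)$, and it is disjoint from $gU$.
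\end{proof}

\begin{remark}
The introduction of \cite{FLMS} phrases topological freeness as follows: no non-trivial element fixes a half-tree pointwise. This version is covered too, since it implies ours. Indeed, topological freeness was used above only for \ref{it: separate}. If $g$ fixes $\partial A$ pointwise, then by \ref{it: split} it fixes three ends, hence their median vertex $v$. Take a half-tree $U\subseteq A$ which misses $v$. As every half-tree has an end, each vertex of $U$ lies on a ray from $v$ to an end in $\partial U$. So $g$ fixes $U$ pointwise.
\end{remark}

\section{Schottky systems and their tiles}\label{sec: schottky}

\begin{definition}
A \textbf{Schottky system} is a finite, possibly empty, family $\Sc=(s_i,A_i^-,A_i^+)_{i\in I}$, where $s_i\in\Gamma$ and the $A_i^\pm$ are $2|I|$ pairwise disjoint half-trees, such that:
\begin{itemize}
\item each $s_i$ maps $(A_i^-)^c$ onto $A_i^+$;
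\item the set $D=\Tc\setminus\bigcup_{i\in I}(A_i^-\cup A_i^+)$ contains a half-tree.
\end{itemize}
We call $H=\langle s_i: i\in I\rangle$ the \textbf{group} of $\Sc$, and $D$ its \textbf{domain}. The sets $hD$, for $h\in H$, are its \textbf{tiles}. An \textbf{extension} of $\Sc$ is a Schottky system obtained by adding triples to $\Sc$.
\end{definition}

Taking complements in the first condition, we get
\begin{equation}\label{eq: pairing}
s_i^{\eps}\big((A_i^{-\eps})^c\big)=A_i^{\eps}\qquad\text{for all } i\in I \text{ and } \eps=\pm1 .
\end{equation}
The next lemma is the classical description of a fundamental domain for a Schottky group, in the case of a tree.

\begin{lemma}\label{lem: tiling}
The tiles of a Schottky system are subtrees which cover $\Tc$, and $hD\cap D=\emptyset$ for every $h\in H\setminus\{1\}$. In particular, the tiles form a partition of $\Tc$.
\end{lemma}

\begin{proof}
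The domain $D$ is the intersection of the subtrees $(A_i^\eps)^c$, so the tiles are subtrees.

Write $h\neq 1$ as a reduced word $s_{i_1}^{\eps_1}\cdots s_{i_n}^{\eps_n}$. Then $D$ is disjoint from $A_{i_n}^{-\eps_n}$, and $A_{i_{j+1}}^{\eps_{j+1}}$ is disjoint from $A_{i_j}^{-\eps_j}$ for all $j<n$. Applying \eqref{eq: pairing} to each letter from right to left, we get $hD\subseteq A_{i_1}^{\eps_1}$, so $hD\cap D=\emptyset$.

It remains to see that $HD=\Tc$. Consider a geodesic from a vertex of $A_i^{-\eps}$ to a vertex of $D$. It avoids every other half-tree of the system, because its two endpoints do. It visits the root of $(A_i^{-\eps})^c$, which therefore lies in $D$. By \eqref{eq: pairing}, the root of $A_i^\eps$ lies in $s_i^\eps D$. Now a neighbor of a vertex of $D$ is either in $D$ or the root of some $A_i^\eps$, so it belongs to $HD$. By $H$-invariance, $HD$ contains all the neighbors of its vertices, and thus $HD=\Tc$.
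\end{proof}

The following consequence will let us bring any finite set of cosets into ping-pong position.

\begin{lemma}\label{lem: inside a tile}
Given a Schottky system, every half-tree $U$ contains a half-tree which is included in a single tile.
\end{lemma}

\begin{proof}
If $U$ is included in the tile containing its root, we are done. Otherwise $U$ meets another tile. That tile is connected and misses the root of $U$, so it is included in $U$. Like every tile, it contains a half-tree.
\end{proof}

\section{High transitivity for groups acting on trees}\label{sec: HT}

\subsection{Extending a Schottky system}

Here is the inductive step. It realizes one permutation of cosets while keeping a prescribed finite set in the domain.

\begin{proposition}\label{prop: key}
Let $\Sc$ be a Schottky system with group $H$ and domain $D$, and let $K\Subset D$. Let $x_1,\dots,x_k\in\Gamma$, with $k\geq1$, be such that the cosets $Hx_i$ are pairwise distinct, and let $\sigma$ be a permutation of $\{1,\dots,k\}$. Then there are $\gamma\in\Gamma$ and an extension of $\Sc$ whose domain contains $K$ and whose group $H'$ satisfies
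\[
H'x_i\gamma=H'x_{\sigma(i)}\qquad\text{for } i=1,\dots,k.
\]
\end{proposition}

\begin{proof}
We start with any half-tree $U$ and replace it finitely many times by a smaller one. Each property obtained along the way persists when $U$ shrinks.

Applying Lemma~\ref{lem: inside a tile} to $x_1U,\dots,x_kU$ in turn, we shrink $U$ so that each $x_iU$ is included in some tile $h_iD$. Replacing $x_i$ by $h_i\inv x_i$ changes neither the hypothesis nor the conclusion, so we may assume that $x_iU\subseteq D$ for all $i$. The elements $x_i$ are pairwise distinct, since their cosets are. We shrink $U$ further by applying Lemma~\ref{lem: half-trees}\ref{it: separate} to each $x_j\inv x_i$ with $i\neq j$, and then Lemma~\ref{lem: half-trees}\ref{it: split} to the finite set $\bigcup_i x_i\inv K$. At this point,
\begin{equation}\label{eq: position}
x_1U,\dots,x_kU \text{ are pairwise disjoint subsets of } D\setminus K .
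\end{equation}

Choose three pairwise disjoint half-trees $U^-,V,W\subseteq U$. By Lemma~\ref{lem: half-trees}\ref{it: compress}, there is $\gamma\in\Gamma$ such that the half-tree $U^+:=\gamma\big((U^-)^c\big)$ is included in $V$. We add to $\Sc$ the $k$ triples
\[
\big(t_i,\ x_{\sigma(i)}U^-,\ x_iU^+\big),\qquad\text{where } t_i=x_i\gamma x_{\sigma(i)}\inv .
\]
Each $t_i$ maps $(x_{\sigma(i)}U^-)^c$ onto $x_iU^+$. By \eqref{eq: position}, the $2k$ new half-trees are pairwise disjoint and disjoint from the old ones, and the new domain contains both $K$ and the half-tree $x_1W$. So we have an extension of $\Sc$, and it is as required because $x_i\gamma=t_ix_{\sigma(i)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

\begin{proof}
Fix a vertex $o$ and finite sets $E_1\subseteq E_2\subseteq\cdots$ whose union is $\Gamma$. Enumerate by the positive integers all tuples $(x_1,\dots,x_k;\sigma)$, where $k\geq 1$, $x_i\in\Gamma$ and $\sigma$ is a permutation of $\{1,\dots,k\}$.

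We construct successive extensions $\Sc_0,\Sc_1,\dots$, with groups $H_n$ and domains $D_n$, together with finite sets $K_0\subseteq K_1\subseteq\cdots$ such that $K_n\subseteq D_n$. We start with the empty system, for which $H_0=\{1\}$ and $D_0=\Tc$, and with $K_0=\emptyset$. Step $n\geq1$ has two parts.
\begin{enumerate}
\item By Lemma~\ref{lem: half-trees}\ref{it: split}, the finite set $E_no$ misses some half-tree, so it lies in the complementary one. Since $D_{n-1}$ contains a half-tree, Lemma~\ref{lem: half-trees}\ref{it: compress} gives $a_n\in\Gamma$ such that $a_nE_no\subseteq D_{n-1}$. Set $K_n=K_{n-1}\cup a_nE_no$.
\item Let $(x_1,\dots,x_k;\sigma)$ be the $n$-th tuple. If the cosets $H_{n-1}x_i$ are pairwise distinct, let $\Sc_n$ be given by Proposition~\ref{prop: key} applied to $\Sc_{n-1}$, to $K_n$ and to this tuple. Otherwise, let $\Sc_n=\Sc_{n-1}$.
\end{enumerate}
Let $\Lambda=\bigcup_n H_n$. We check that $\Lambda\backslash\Gamma\lact\Gamma$ satisfies the two conditions of Lemma~\ref{lem: criterion}.

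\ref{it: perm} Let $\Lambda x_1,\dots,\Lambda x_k$ be pairwise distinct, let $\sigma$ be a permutation of $\{1,\dots,k\}$, and let $n$ be the index of $(x_1,\dots,x_k;\sigma)$. The cosets $H_{n-1}x_i$ are pairwise distinct because $H_{n-1}\leq\Lambda$. So step $n$ provides $\gamma$ such that $H_nx_i\gamma=H_nx_{\sigma(i)}$, and hence $\Lambda x_i\gamma=\Lambda x_{\sigma(i)}$, for all $i$.

\ref{it: inj} Given $E\Subset\Gamma$, take $n$ with $E\subseteq E_n$ and let $p=\Lambda a_n$. Suppose that $pe=pe'$ with $e,e'\in E$. Then $a_ne'=ha_ne$ for some $m\geq n$ and some $h\in H_m$. The vertices $a_neo$ and $ha_neo=a_ne'o$ both belong to $K_n\subseteq K_m\subseteq D_m$. By Lemma~\ref{lem: tiling} we get $h=1$, so $e=e'$.
\end{proof}

\end{document}
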